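\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\bz}{{\bm z}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bj}{{\bm j}}
\newcommand{\bze}{{\bm\zeta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the series expansion\\
for hard sphere correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Simonella's theorem that the correlation functions of
a finite system of hard spheres are given by Lanford's series, for initial
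densities that are only measurable, symmetric and bounded by a Maxwellian. The
tagged spheres and the remaining ones are moved independently and are allowed
to overlap. Along this motion the $N$-particle density is a step function of
time, and the integral of its jumps is the collision term of the BBGKY
hierarchy. If trajectories are stopped at singularities, the resulting identity
holds at every point and every time, so it can be iterated with no discussion
of exceptional sets.
\end{abstract}

\section{Introduction}

Lanford's derivation of the Boltzmann equation \cite{Lanford} starts from a
series that expresses the correlation functions of $N$ hard spheres at time $t$
through their initial values. The series is the formal iterate of the BBGKY
hierarchy, written for this model by Cercignani \cite{Cerc}. It is delicate to
justify, because the collision operator integrates over a hypersurface, while
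the dynamics exists only almost everywhere.

Spohn \cite{Spohn} and Illner and Pulvirenti \cite{IP} (see also \cite{CIP})
derived the hierarchy for densities continuous along trajectories, using the
representation of the dynamics as a special flow. Spohn then extended the
series to measurable data by a density argument. Other treatments are in
\cite{Uchiyama,GSRT}. Simonella \cite{Sim} proved a sharper result: with no
continuity assumption, the series is valid for all times at every point of a
fixed invariant set of full measure. His proof integrates out one particle at a
time from each term, by means of operations on trees and cancellations between
collision histories.

The simplest earlier argument known to us is that of Pulvirenti and Simonella
\cite{PS}, adapted in \cite{LeBihan}. It verifies a weak form of the series on
empirical measures and then takes expectations. It uses the Jacobian and the
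many-valued inverse of the map from collision histories to initial states, the
semigroup property of the series, and a cancellation of virtual trajectories.
It refers to \cite{Sim,Uchiyama} for the fact that almost all histories exist,
and for densities it gives an identity almost everywhere.

Let us describe the result informally. Denote by $\rho_n(t)$ the correlation
functions, by $S(t)$ the transport along the hard sphere flow, and by $Q$ the
collision operator. The series is obtained by iterating
\begin{equation}\label{eq:duhamel}
\rho_n(t)=S(t)\rho_n^0+\int_0^t S(t-s)\,Q\rho_{n+1}(s)\,ds .
\end{equation}
We prove that \emph{if a backward trajectory which runs into a singularity is
given the value zero, then \eqref{eq:duhamel} holds at every point of phase
space and for every $t>0$}. An identity with no exceptions may be restricted to
a hypersurface and substituted into itself, so the series follows at once.

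The method is as follows. Let $n$ tagged spheres move as if they were alone,
along one fixed trajectory $\bx(s)$. Let the other $N-n$ spheres also move as
if they were alone, along $\by(s)$. The two groups pass through each other. The
solution $f$ of the Liouville equation, evaluated at $(\bx(s),\by(s),s)$, is
zero while the groups overlap and constant while they do not. It is therefore a
step function, and its increment is the sum of its jumps. The motion of $\by$
preserves Lebesgue measure, and integrating over $\by$ turns this remark into
\eqref{eq:duhamel}. There is one change of variables, and it involves only free
flight. We need no operations on trees, no cancellations between histories, no
special flow and no approximation of the data. Apart from standard measure
theory, the only input is Alexander's theorem on the existence of the dynamics.

Several ingredients have precedents. A telescoping sum over the contacts
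between tagged and untagged spheres is the starting point of
\cite[Proposition 1]{Spohn}, where it is taken along the true $N$-particle
trajectory and averaged over the tagged spheres as well. Spohn also sets the
density equal to zero on singular trajectories. Independent motion of two
groups, up to their first contact, is used in \cite[Lemma 3]{Spohn} and in the
changes of variables and the Appendix of \cite{Sim}. The idea that collision
terms come from jumps of the overlap indicator belongs to the pseudo-Liouville
formalism \cite{EDHL}, and our Lemma~\ref{lem:flux} is a form of Boltzmann's
collision cylinder. The step we add is to continue the independent motion
through all the overlaps, for a single fixed tagged trajectory.

Section~\ref{sec:model} introduces the model, and Section~\ref{sec:hist} the
terms of the series. The results are stated in Section~\ref{sec:results} and
proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} concludes. The
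Appendix treats null sets; it is needed only to pass to other versions of the
correlation functions and to show that singular histories are negligible.

\section{The particle system}\label{sec:model}

\subsection{Dynamics and notation}

We consider $N$ spheres of unit mass and diameter $a$ in a bounded open set
$\Lambda\subset\R^3$. As in \cite{Spohn,Sim}, the wall $\partial\Lambda$ is
piecewise smooth and satisfies the conditions of \cite[pp.~13--14]{Alexander}.
The centres lie in $D=\{q\in\Lambda:\dist(q,\partial\Lambda)\ge a/2\}$, and the
phase space of $n$ spheres is
\[
\G_n=\big\{\bz=(q_i,p_i)_{i\le n}\in(D\times\R^3)^n:\
|q_i-q_j|\ge a\text{ for }i\ne j\big\}.
\]
We write $\bp=(p_1,\dots,p_n)$ and $\G_k(\bz)=\{\by:(\bz,\by)\in\G_{n+k}\}$.

A \emph{contact} is a pair of spheres that touch, or a sphere together with a
point of the wall that it touches. The states without contacts form an open set
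$\G_n^\circ$ of full measure in $\G_n$. A state is \emph{singular} if some
sphere has more than one contact, or a contact is grazing, or a sphere touches
a non-smooth point of the wall. The other states of $\G_n$ are
\emph{regular}.\footnote{One may also call singular any state with two
simultaneous contacts. The proofs apply to both conventions.}

Between contacts the spheres fly freely. At a contact with $q_j=q_i+a\omega$
they exchange the components of their momenta along $\omega$, and at the wall
they are reflected specularly. The incoming and outgoing states of a collision
lie on the same trajectory. The flow $T_t$, for any number of spheres, returns
the outgoing state at an instant of collision.

A regular state can be evolved for a short time in both directions. Let
$\tau(\bz)\in(0,\infty]$ be the time after which its \emph{backward} trajectory
first reaches a singular state or accumulates infinitely many collisions. Put
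$\tau(\bz)=0$ if $\bz$ is singular or $\bz\notin\G_n$. For $t\ge0$ define
\begin{equation}\label{eq:S}
S(t)g(\bz)=\begin{cases}g(T_{-t}\bz)&\text{if }t<\tau(\bz),\\
0&\text{otherwise.}\end{cases}
\end{equation}
The maps $\tau$ and $(t,\bz)\mapsto T_t\bz$ are Borel, being built by iterating
two Borel operations: flight to the next contact, and reflection. Let $\G_n^*$
be the set of states whose trajectory exists for all real times.

\begin{prop}[Alexander \cite{Alexander}]\label{prop:alex}
The set $\G_n\setminus\G_n^*$ is Lebesgue null, and each $T_t$ preserves
Lebesgue measure on $\G_n^*$.
\end{prop}

Call a family of Borel sets $K_n\subset\G_n^*$, $1\le n\le N$,
\emph{admissible} if each $K_n$ is invariant (a union of whole trajectories)
and the following \emph{chain property} holds for $n<N$:
\[
\bz\in K_n\quad\Longrightarrow\quad(\bz,y)\in K_{n+1}\ \text{ for almost all }
y\in\G_1(\bz).
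\]
These are the properties that \cite{Sim} uses for the sets on which the series
holds at all times.

\begin{prop}\label{prop:dagger}
There is a largest admissible family $(\G_n^\dagger)$, and each $\G_n^\dagger$
has full measure in $\G_n$.
\end{prop}

The proof is in the Appendix. Theorem~\ref{thm:main} below does not depend on
it.

\subsection{Densities and correlation functions}

Throughout, $f^0:\G_N\to\R$ is a Borel function, symmetric in the labels, with
\begin{equation}\label{eq:bound}
|f^0(\bz)|\le A\,e^{-\beta|\bp|^2/2}
\end{equation}
for some $A,\beta>0$. For $t\ge0$ we define, at every point of $\R^{6N}$ and of
$\R^{6n}$ respectively,
\begin{equation}\label{eq:rho}
f(\cdot,t)=S(t)f^0,\qquad
\rho_n(\bz,t)=\frac{N!}{(N-n)!}\int_{\R^{6(N-n)}}f(\bz,\by,t)\,d\by .
\end{equation}
We put $\rho_n^0=\rho_n(\cdot,0)$, and $\rho_n=0$ for $n>N$. By
Proposition~\ref{prop:alex}, $f(\cdot,t)$ is a density of the evolved measure.

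The function $f$ is Borel and symmetric, and it vanishes at overlapping and at
singular states. If $\bz(s)$ is any piece of a trajectory of $N$ spheres, with
$s\ge0$, then
\begin{equation}\label{eq:const}
f(\bz(s),s)\ \text{ does not depend on }s,
\end{equation}
whether the incoming or the outgoing state is used at a collision. Indeed, all
these states have the same past. By conservation of energy, $f$ satisfies
\eqref{eq:bound}, and so does $\rho_n$ with another constant $A$.

\section{Collision histories}\label{sec:hist}

Let $\Omega_j(\bz)$ be the set of $\omega\in S^2$ for which a sphere centred at
$q_j+a\omega$ can be added to $\bz$ with no overlap and no contact other than
the one with sphere $j$. The collision operator is
\begin{equation}\label{eq:Q}
Q\rho_{n+1}(\bz,s)=\sum_{j=1}^n\int_{\Omega_j(\bz)\times\R^3}
a^2\,\omega\cdot(p-p_j)\,\rho_{n+1}(\bz,q_j+a\omega,p,s)\,d\omega\,dp .
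\end{equation}
For $\omega\notin\Omega_j(\bz)$ the enlarged state is singular or outside
$\G_{n+1}$. No motion starts from it and $\rho_{n+1}$ vanishes there, so one
may equally integrate over all of $S^2$.

Fix $\bz\in\G_n$, $t>0$ and a \emph{tree}, that is, a sequence
$\bj=(j_1,\dots,j_m)$ with $1\le j_k\le n+k-1$. Choose times
$t>t_1>\dots>t_m>0$, unit vectors $\omega_k$ and momenta $\hat p_k$. The
\emph{collision history} $\bze(s)=(\xi_i(s),\pi_i(s))_i$ of \cite{Spohn} starts
from $\bz$ at time $t$ and follows the flow backwards. At time $t_k$ a new
sphere is added in the state $(\xi_{j_k}(t_k)+a\omega_k,\hat p_k)$, where
$\omega_k$ belongs to the set $\Omega_{j_k}$ of the current configuration. The
enlarged system then continues backwards. This creation carries the weight
\[
B_k=a^2\,\omega_k\cdot\big(\hat p_k-\pi_{j_k}(t_k)\big),
\]
with $\pi_{j_k}(t_k)$ read before the new sphere is added.

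Call a history \emph{complete} if it exists down to time $0$ included, and let
$\mathcal C_\bj(\bz,t)$ be the set of parameters of complete histories. The
value of the tree is
\begin{equation}\label{eq:V}
V_\bj(\bz,t)=\int_{\mathcal C_\bj(\bz,t)}\rho^0_{n+m}(\bze(0))
\prod_{k=1}^m B_k\,dt_k\,d\omega_k\,d\hat p_k .
\end{equation}
For $m=0$ this means $S(t)\rho_n^0(\bz)$.

The integrand is Borel. Put $R^2=|\bp|^2+\sum_k|\hat p_k|^2$. By conservation
of energy, all speeds in the history are at most $R$, and the integrand is
bounded by a constant times $R^me^{-\beta R^2/2}$. Hence \eqref{eq:V} converges
absolutely for all $\bz$ and $t$.

\section{The expansion of the correlation functions}\label{sec:results}

\begin{thm}\label{thm:main}
For every $n\le N$, every $\bz\in\G_n$ and every $t>0$,
\begin{equation}\label{eq:series}
\rho_n(\bz,t)=\sum_{m=0}^{N-n}\ \sum_{\bj=(j_1,\dots,j_m)}V_\bj(\bz,t).
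\end{equation}
\end{thm}

In \cite{Sim} the density and the correlation functions are prescribed only
almost everywhere, or only on an admissible family, and almost all histories
are shown to exist. The next statement is Theorem~1 of \cite{Sim} in that form.
Let $\tilde f(\cdot,t)$ and $\tilde\rho_n(\cdot,t)$, $t\ge0$, be Borel
functions, and consider the relations
\begin{equation}\label{eq:versions}
\tilde f(\bz,t)=f^0(T_{-t}\bz),\qquad
\tilde\rho_n(\bz,t)=\frac{N!}{(N-n)!}\int_{\G_{N-n}(\bz)}
\tilde f(\bz,\by,t)\,d\by\quad(1\le n\le N).
\end{equation}

\begin{thm}\label{thm:versions}
\emph{(a)} Suppose that, for each $t$, \eqref{eq:versions} holds almost
everywhere. Then \eqref{eq:V}--\eqref{eq:series} hold with $\tilde\rho$ in
place of $\rho$, for every $t>0$ and almost every $\bz\in\G_n$.

\emph{(b)} Suppose that \eqref{eq:versions} holds at all points of an
admissible family $(K_n)$, for instance $(\G_n^\dagger)$. Then
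\eqref{eq:V}--\eqref{eq:series} hold with $\tilde\rho$ in place of $\rho$, for
every $t>0$ and every $\bz\in K_n$.

In both cases almost every history issued from such a point $(\bz,t)$ is
complete, and takes its values in the sets $\G_{n+k}^*$ (in case \emph{(b)}, in
the sets $K_{n+k}$).
\end{thm}

Simonella also describes his sets explicitly, as those $\bz\in\G_n^*$ for which
$(T_s\bz,\by)\in\G_{n+k}^*$ for all $s$, all $k\le N-n$ and almost all
$\by\in\G_k(T_s\bz)$. These sets contain our $\G_n^\dagger$, and coincide with
them if they have the chain property, as is stated in \cite{Sim}. We neither
prove nor need this identification. At a point of the explicit set, the value
zero in \eqref{eq:S} affects only a null set of $\by$ in \eqref{eq:rho}. So
$\rho_n$ is there the correlation function of \cite{Sim}, and
Theorem~\ref{thm:main} gives its expansion in any case.

The hierarchy comes with the proof, on all of $\G_n^*$.

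\begin{cor}\label{cor:bbgky}
For every $\bz\in\G_n^*$, the function $t\mapsto\rho_n(T_t\bz,t)$ is absolutely
continuous, and its derivative is $Q\rho_{n+1}(T_t\bz,t)$ for almost all $t>0$.
\end{cor}

Theorem~\ref{thm:main} and Corollary~\ref{cor:bbgky} extend by linearity to
grand canonical states, with the series running over all $m$. The correlation
functions of such a state are sums $\sum_N\rho_n^{(N)}/N!$ of functions of the
form \eqref{eq:rho}, and only finitely many spheres fit in $\Lambda$.

\section{Proofs}\label{sec:proofs}

We first compute the flux of a system of spheres through a moving surface. We
then prove \eqref{eq:duhamel} and deduce the results of
Section~\ref{sec:results}.

\subsection{The flux through a moving sphere}

For $\by\in\G_k^*$ write $\by(s)=T_s\by$, and let $\eta_1(s),\dots,\eta_k(s)$
be the centres. Let $\Phi_u$ be the free flow on $\R^{6k}$, and let $E$ be the
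set of $\bw\in\G_k$ such that $\Phi_{-u}\bw\in\G_k^\circ$ for all small $u>0$.
This set contains $\G_k^\circ$ and all the left limits $\by(s-)$.

\begin{lem}\label{lem:flux}
Let $c:I\to\R^3$ be a Lipschitz path on an interval $I$, and put
$B=a^2\omega\cdot(p-\dot c(s))$. For every Borel function $G\ge0$ on
$I\times\R^{6k}$ that vanishes outside $I\times E$,
\begin{equation}\label{eq:flux}
\int_{\G_k}d\by\sum_{\substack{s\in I\\|\eta_1(s)-c(s)|=a}}G\big(s,\by(s-)\big)
=\int|B|\,G\big(s,c(s)+a\omega,p,\by'\big)\,ds\,d\omega\,dp\,d\by',
\end{equation}
where $(s,\omega,p,\by')$ ranges over $I\times S^2\times\R^3\times\R^{6(k-1)}$.
In particular, given a null set of parameters $(s,\omega,p,\by')$, for almost
every $\by$ no term of the sum has its parameters in that set.
\end{lem}

\begin{proof}
For rational $r$, let $E_r$ be the set of $(s,\bw)\in I\times E$ such that
$r<s$ and $\Phi_{u-s}\bw\in\G_k^\circ$ for all $u\in[r,s)$. These Borel sets
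cover $I\times E$, and both sides of \eqref{eq:flux} are countably additive in
$G$. So we may assume that $G$ vanishes outside one $E_r$. Then
\[
G\big(s,\by(s-)\big)=G\big(s,\Phi_{s-r}\,\by(r)\big),
\]
because if either side is nonzero, the motion is free during $[r,s)$ and the
two arguments are equal. By Proposition~\ref{prop:alex} we may take
$\bv=\by(r)$ as the variable of integration. We may also let it range over
$\R^{6k}$, since $G(s,\Phi_{s-r}\bv)=0$ for $\bv\notin\G_k$. The left side of
\eqref{eq:flux} becomes $\int d\bv\sum_{\Psi^{-1}(\bv)}G$, where
\[
\Psi(s,\omega,p,\by')=\big(c(s)+a\omega-(s-r)p,\ p,\ \Phi_{r-s}\by'\big).
\]
This map is locally Lipschitz between spaces of dimension $6k$, and
$|\det D\Psi|=|B|$. The area formula \cite[3.2.5]{Federer} states that
$\int d\bv\sum_{\Psi^{-1}(\bv)}G=\int G\,|\det D\Psi|$ for such a map, which is
\eqref{eq:flux}. For the last assertion, take for $G$ the indicator of the null
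set, restricted to $I\times E$.
\end{proof}

\subsection{Integration over the untagged spheres}

\begin{prop}\label{prop:duhamel}
Equation \eqref{eq:duhamel} holds at every $\bz\in\G_n$, for every $t>0$.
\end{prop}

\begin{proof}
For $n=N$ this is the definition of $f$, and if $\tau(\bz)=0$ both sides
vanish. So let $k=N-n\ge1$ and $\tau(\bz)>0$. Put
\[
\sigma=\max\{0,\,t-\tau(\bz)\},\qquad
\bx(s)=T_{s-t}\bz=(\xi_j(s),\pi_j(s))_{j\le n}\quad(\sigma<s\le t).
\]
The speeds are bounded, so the paths $\xi_j$ are Lipschitz and extend to
$s=\sigma$. Let $J$ be the countable set formed by $\sigma$, $t$ and the
collision times of $\bx(\cdot)$. For $\by\in\G_k^*$ define
\[
F(s)=f\big(\bx(s),\by(s),s\big),\qquad\sigma<s\le t .
\]
An \emph{encounter} is a triple $(s,i,j)$ with $s\in[\sigma,t]$ and
$|\eta_i(s)-\xi_j(s)|=a$. We describe it by the parameters of
Lemma~\ref{lem:flux}, with $c=\xi_j$ and with sphere $i$ in the role of sphere
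$1$. Thus $\eta_i(s)=\xi_j(s)+a\omega$ and $B=a^2\omega\cdot(p-\pi_j(s))$.

\medskip\noindent\emph{Step 1: typical encounters.}
For almost every $\by$, neither an encounter nor a collision of $\by(\cdot)$
occurs at a time in $J$, because at a fixed time these events are null by
Proposition~\ref{prop:alex}. We claim that, for almost every $\by$, each
encounter is of one of two kinds:
\begin{itemize}
\item \emph{clean}: $B\ne0$, and no other encounter and no collision takes
place at time $s$;
\item \emph{hidden}: sphere $i$ hits the wall at time $s$, and
$|\eta_i-\xi_j|<a$ just before and just after $s$.
\end{itemize}
By Lemma~\ref{lem:flux} we may disregard null sets of parameters. This excludes
that $B=0$, that sphere $i$ touches a second tagged sphere (then $\omega$ lies
on a circle), and that one of the spheres $\by'$ touches anything.

There remains the case in which sphere $i$, centred at $q=\xi_j(s)+a\omega$,
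touches the wall at a point $b$. Discarding one more null set, we may assume
that $(s,\omega)$ is a Lebesgue density point of
$W=\{(s',\omega'):\xi_j(s')+a\omega'\in D\}$. The function
$|\xi_j(s')+a\omega'-b|^2$ is smooth near $(s,\omega)$ and attains there its
minimum over $W$. Its gradient vanishes at this point, since otherwise $W$
would have density at most $1/2$. So $q-b$ is parallel to $\omega$ and
orthogonal to $\pi_j(s)$. As $s\notin J$, the tagged sphere does not touch the
wall, which leaves $b=q+\frac a2\omega$. The momentum of sphere $i$ therefore
has a positive component along $\omega$ before the reflection and a negative
one after it, while $\omega\cdot\pi_j(s)=0$. The encounter is hidden, and the
claim is proved.

For each pair $(i,j)$, the times of encounter form a compact set whose points
are isolated. Hence there are finitely many encounters.

\medskip\noindent\emph{Step 2: the jumps of $F$.}
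On an interval without encounters there are two possibilities. Either some pair
overlaps throughout, and $F=0$. Or none does, so that $(\bx(s),\by(s))$ is a
true trajectory of $N$ spheres, and $F$ is constant by \eqref{eq:const}.

Consider a clean encounter. If another pair overlaps at that time, then $F=0$
near $s$. If not, the joint state is a regular collision state. The two spheres
are apart just after $s$ if $B>0$, and just before $s$ if $B<0$. On that side
of $s$ the joint motion is the true trajectory through the collision state, so
$F=F(s)$. On the other side the two spheres overlap, so $F=0$. In all these
cases $F$ jumps by $\sgn(B)F(s)$.

At a hidden encounter $F$ vanishes on both sides, and $f$ vanishes at the joint
state, in which sphere $i$ has two contacts. Summing the jumps, we get for
almost every $\by$
\begin{equation}\label{eq:jumps}
F(t)-F(\sigma+)=\sum_{\text{encounters}}\sgn(B)\,f\big(\bx(s),\by(s-),s\big).
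\end{equation}

\medskip\noindent\emph{Step 3: integration.}
We multiply \eqref{eq:jumps} by $N!/k!$ and integrate over $\by\in\G_k$.

On the left, $F(t)=f(\bz,\by(t),t)$. If $\tau(\bz)>t$, then $\sigma=0$ and
$F(\sigma+)=f(T_{-t}\bz,\by,0)$. If $\tau(\bz)\le t$, then $F(\sigma+)=0$.
Indeed, for $s$ near $\sigma$, either the groups overlap, or the true backward
trajectory of $(\bx(s),\by(s))$ follows $\bx$ into its singularity at time
$\sigma\ge0$. Since $\by\mapsto\by(t)$ preserves measure, the left side gives
$\rho_n(\bz,t)-S(t)\rho_n^0(\bz)$ in both cases.

On the right, the $k$ values of $i$ contribute equally, by symmetry. For $i=1$
and each $j$, apply Lemma~\ref{lem:flux} to the positive and negative parts of
$\sgn(B)f(\bx(s),\bw,s)\mathbf 1_E(\bw)$. Both integrals are finite by the
Gaussian bound. On the right of \eqref{eq:flux} the factor $\mathbf 1_E$ can be
dropped: where $f\ne0$, the sphere at $\xi_j(s)+a\omega$ has no second contact,
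so $\bw\in\G_k^\circ$ for almost all $\by'$. We obtain
\[
\frac{N!}{(k-1)!}\sum_{j=1}^n\int_\sigma^t\!ds\int d\omega\,dp\;B\int d\by'\,
f\big(\bx(s),\xi_j(s)+a\omega,p,\by',s\big)
=\int_\sigma^tQ\rho_{n+1}(\bx(s),s)\,ds .
\]
By \eqref{eq:S}, this is the integral in \eqref{eq:duhamel}.
\end{proof}

\subsection{Iteration. Proof of Theorem \ref{thm:main} and Corollary
\ref{cor:bbgky}}

Proposition~\ref{prop:duhamel} holds at all points, in particular at the
contact states where $Q$ evaluates $\rho_{n+1}$. We may therefore substitute
\eqref{eq:duhamel} into itself. Since $\rho_{N+1}=0$, the process stops and
gives
\[
\rho_n(t)=\sum_{m=0}^{N-n}\int_{t>t_1>\dots>t_m>0}
S(t-t_1)\,Q\,S(t_1-t_2)\cdots Q\,S(t_m)\,\rho^0_{n+m}\;dt_1\cdots dt_m .
\]
Insert the definitions \eqref{eq:S} and \eqref{eq:Q}. The $k$th factor $Q$ adds
a sphere with weight $B_k$, and the factors $S$ move the system backwards and
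discard the incomplete histories. All integrals converge absolutely by
Section~\ref{sec:hist}, so Fubini's theorem gives \eqref{eq:series}.

For $\bz\in\G_n^*$, Equation \eqref{eq:duhamel} at the point $T_t\bz$ reads
\[
\rho_n(T_t\bz,t)=\rho_n^0(T_0\bz)+\int_0^tQ\rho_{n+1}(T_s\bz,s)\,ds .
\]
The integrand is bounded, and Corollary~\ref{cor:bbgky} follows.\qed

\subsection{Other versions. Proof of Theorem \ref{thm:versions}}

For $H\subset\G_n^*$ write $H[s]=\{\bw\in\G_n^*:T_{-s}\bw\in H\}$. The
following lemma is proved in the Appendix.

\begin{lem}\label{lem:null}
Given Borel sets $A_n\subset\G_n^*$, $1\le n\le N$, there are Borel sets
$H_n\subset A_n$ with the following properties.
\begin{enumerate}
\item[(i)] If all the $A_n$ have full measure, so do the $H_n$. If $(A_n)$ is
admissible, then $H_n=A_n$.
\item[(ii)] If $\bz\in H_n[t]$, then almost every history issued from $(\bz,t)$
with $m\le N-n$ creations is complete, satisfies $\bze(t_k)\in H_{n+k}[t_k]$
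for each $k$, and ends at $\bze(0)\in H_{n+m}$.
\end{enumerate}
\end{lem}

In case (a), Fubini's theorem gives $\tilde\rho_n(\cdot,t)=\rho_n(\cdot,t)$
almost everywhere, for each $t$. Apply the lemma to the sets of full measure
$A_n=\{\bz\in\G_n^*:\tilde\rho_n(\bz,0)=\rho_n(\bz,0)\}$. For $\bz\in H_n[t]$,
hence for almost every $\bz$, no term \eqref{eq:V} changes when $\rho$ is
replaced by $\tilde\rho$.

In case (b), the chain property and Fubini's theorem show that, for
$\bz\in K_n$, we have $(\bz,\by)\in K_N$ for almost all $\by\in\G_{N-n}(\bz)$.
So $\tilde\rho_n=\rho_n$ on $K_n$ at all times. Apply the lemma to $A_n=K_n$.
Then $H_n[t]=K_n$ for all $t$, and again no term changes.

In both cases the expansion now follows from Theorem~\ref{thm:main}, and the
assertion on the histories from (ii).\qed

\section{Conclusions}\label{sec:concl}

The integrated BBGKY hierarchy for hard spheres is the average of the
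elementary identity \eqref{eq:jumps}. Two choices make the proof short. Moving
the two groups independently keeps the tagged trajectory fixed while the other
spheres are integrated out, so the result is pointwise. Stopping trajectories
at singularities makes it true at all points, so it can be iterated. Smoothness
of the data plays no role, and the Maxwellian bound serves only to make the
integrals converge.

\appendix
\section*{Appendix. Histories avoid null sets}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{lem:null}]
Put $H_N=A_N$. For $n<N$, let $H_n$ be the set of $\bz\in A_n$ such that, for
all rational $s$,
\begin{equation}\label{eq:chain}
(T_s\bz,y)\in H_{n+1}[s]\quad\text{for almost all }y\in\G_1(T_s\bz).
\end{equation}
By Fubini's theorem, Proposition~\ref{prop:alex} and downward induction, the
$H_n$ are Borel, and they have full measure if the $A_n$ do. An admissible
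family satisfies \eqref{eq:chain} for all $s$, so the construction leaves it
unchanged. This proves (i).

Fix $\bz\in H_n$ with $n<N$, put $\bx(s)=T_s\bz$, and let one more sphere move
independently along $y(s)=T_sy$. By \eqref{eq:chain} and
Proposition~\ref{prop:alex}, for almost every $y$ the joint state
$(\bx(r),y(r))$ belongs to $H_{n+1}[r]$ at each rational $r$ at which it
belongs to $\G_{n+1}$. Suppose that, for such a $y$, the joint state is regular
at some real time $s$. On at least one side of $s$ the joint motion is then the
true trajectory through that state, as in Step 2 above, and this side contains
a rational time. Hence, for almost every $y$ and all real $s$,
\begin{equation}\label{eq:key}
(\bx(s),y(s))\text{ regular}\quad\Longrightarrow\quad
(\bx(s),y(s))\in H_{n+1}[s].
\end{equation}

Apply Lemma~\ref{lem:flux} with $k=1$, with $c$ the centre of sphere $j$ of
$\bx$, and with $G$ the indicator of the pairs $(s,w)\in\R\times\G_1^\circ$ for
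which $(\bx(s),w)$ is regular but not in $H_{n+1}[s]$. By \eqref{eq:key} the
left side of \eqref{eq:flux} is zero. Almost every $(s,\omega,p)$ with
$\omega\in\Omega_j(\bx(s))$ has $B\ne0$ and gives a regular state. Therefore
\[
(\bx(s),c(s)+a\omega,p)\in H_{n+1}[s]\quad\text{for almost all }(s,\omega,p)
\text{ with }\omega\in\Omega_j(\bx(s)).
\]
A history issued from a point of $H_n[t]$ at time $t$ begins by following such
a trajectory $\bx$. So almost every first creation leads into $H_{n+1}[t_1]$.
Repeating the argument at each creation and using Fubini's theorem gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dagger}]
Let $\G_n^\dagger$ be the sets $H_n$ built from $A_n=\G_n^*$. They have full
measure. At a fixed real time $s$, almost every point of $\G_1(\bx(s))$ gives a
regular joint state. Since $y\mapsto y(s)$ preserves measure, \eqref{eq:key}
shows that \eqref{eq:chain} holds for all real $s$ when $\bz\in H_n$. Thus, if
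$H_{n+1}$ is invariant, membership of $H_n$ depends only on the trajectory of
$\bz$. By downward induction all the $H_n$ are invariant, and \eqref{eq:chain}
at $s=0$ is the chain property. Finally, the construction is monotone in
$(A_n)$ and leaves admissible families unchanged, so every admissible family is
contained in $(\G_n^\dagger)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexander} R.~K. Alexander, \emph{The infinite hard sphere system},
Ph.D. thesis, University of California, Berkeley (1975).

\bibitem{Cerc} C. Cercignani, On the Boltzmann equation for rigid spheres,
\emph{Transport Theory Statist. Phys.} \textbf{2} (1972), 211--225.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The
Mathematical Theory of Dilute Gases}, Springer (1994).

\bibitem{EDHL} M.~H. Ernst, J.~R. Dorfman, W.~R. Hoegy and J.~M.~J. van
Leeuwen, Hard-sphere dynamics and binary-collision operators, \emph{Physica}
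\textbf{45} (1969), 127--146.

\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer (1969).

\bibitem{GSRT} I. Gallagher, L. Saint-Raymond and B. Texier, \emph{From Newton
to Boltzmann: hard spheres and short-range potentials}, European Mathematical
Society; arXiv:1208.5753.

\bibitem{IP} R. Illner and M. Pulvirenti, A derivation of the BBGKY-hierarchy
for hard sphere particle systems, \emph{Transport Theory Statist. Phys.}
\textbf{16} (1987), 997--1012.

\bibitem{Lanford} O.~E. Lanford, Time evolution of large classical systems, in
\emph{Lecture Notes in Physics} \textbf{38}, Springer (1975), 1--111.

\bibitem{LeBihan} C. Le Bihan, Boltzmann--Grad limit of a hard sphere system in
a box with diffusive boundary conditions, arXiv:2104.04354.

\bibitem{PS} M. Pulvirenti and S. Simonella, On the evolution of the empirical
measure for the hard-sphere dynamics, \emph{Bull. Inst. Math. Acad. Sin.
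(N.S.)} \textbf{10} (2015), 171--204; arXiv:1504.03215.

\bibitem{Sim} S. Simonella, Evolution of correlation functions in the hard
sphere dynamics, \emph{J. Stat. Phys.} \textbf{155} (2014), 1191--1221;
arXiv:1205.2789.

\bibitem{Spohn} H. Spohn, On the integrated form of the BBGKY hierarchy for
hard spheres (1985), arXiv:math-ph/0605068.

\bibitem{Uchiyama} K. Uchiyama, Derivation of the Boltzmann equation from
particle dynamics, \emph{Hiroshima Math. J.} \textbf{18} (1988), 245--297.

\end{thebibliography}

\end{document}
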